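\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newcommand{\eoe}{\hfill$\diamond$}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Lift}{\operatorname{Lift}}
\newcommand{\toto}{\rightrightarrows}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[The prequantization butterfly via equivariance]
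{The prequantization butterfly of a bundle gerbe via equivariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Krepski and Vaughan, a natural invertible butterfly relates the
Poisson-Lie 2-algebra of a closed 3-form $\chi$ to the connection-preserving
multiplicative vector fields on any bundle gerbe with 3-curvature $\chi$. A short,
self-contained proof of this theorem is given. The infinitesimal symmetries of the
gerbe are shown to act on the butterfly, and its bracket is shown to differ from
this action by a central term. The bracket axioms, including the Jacobiator
condition, then follow from equivariance of the structure maps.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $(M,\omega)$ be a symplectic manifold, and let $\pi:P\to M$ be a principal
$S^1$-bundle with a connection $\gamma$ of curvature $\omega$. A classical Theorem
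of Kostant \cite{Ko} identifies the Poisson algebra $C^\infty(M)$ with the Lie
algebra of vector fields on $P$ that preserve $\gamma$. One degree higher, $\omega$
becomes a closed 3-form $\chi$, the Poisson algebra becomes a Lie 2-algebra
$\LL(M,\chi)$ \cite{BHR}, and the circle bundle becomes a bundle gerbe $\calG$
\cite{Mu} with a connective structure $(B,\gamma)$ of 3-curvature $\chi$. Krepski
and Vaughan describe the infinitesimal symmetries of these data by a Lie 2-algebra
$\XX(\calG;B,\gamma)$ of multiplicative vector fields. Their main result
\cite[Theorem 5.1]{KV} is a canonical quasi-isomorphism, in the form of an
invertible butterfly
\[
\mathsf{E}:\LL(M,\chi)\dashrightarrow\XX(\calG;B,\gamma).
\]
Related results for particular models of gerbes are due to Fiorenza, Rogers and
Schreiber \cite{FRS} and to Sevestre and Wurzbacher \cite{SW}
(\emph{cf}.\ Remarks \ref{r:SW} and \ref{r:compare}).

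In Theorem \ref{t:main} we give a simpler proof of the result of Krepski and
Vaughan. The butterfly and its bracket are theirs, the bundle gerbe is arbitrary,
and $\chi$ may be degenerate.

\bigskip

To explain the idea, we return to the circle bundle. A vector field $\bp$ that
preserves $\gamma$ and covers $\xi\in\mathfrak{X}(M)$ corresponds to the function
$f$ with $\pi^*f=\iota_\bp\gamma$. This correspondence is equivariant, since
\[
\iota_{[\bp,\bp']}\gamma=L_\bp\,\iota_{\bp'}\gamma=\pi^*L_\xi f'.
\]
It therefore preserves brackets, because the Poisson bracket is itself the action:
$\{f,f'\}=L_\xi f'$.

Nearly the same reasoning applies to a bundle gerbe. The butterfly is a vector
space $E$ with a bracket and four structure maps $\kappa,\lambda,\rho,\sigma$. An
element $e\in E$ determines a symmetry $\rho(e)$ of the gerbe and a pair
$\sigma(e)=(\xi,\beta)$ with $\iota_\xi\chi=-d\beta$. We show in Proposition
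\ref{p:equivariance} that the symmetries act on $E$ and that the four maps are
equivariant. The bracket turns out to be
\[
[e,e']=\rho(e)\cdot e'-\kappa(\iota_\xi\beta'),
\]
where $\kappa$ takes central values. Each bracket axiom can be read off from this
formula. In particular, $\rho(e)$ acts as a derivation, so the failure of the
Jacobi identity is a single value of the central term, and that value is the
Jacobiator of $\LL(M,\chi)$. The formula lifts to $E$ the relation between two
brackets of Hamiltonian forms found by Baez, Hoffnung and Rogers \cite{BHR}
(\emph{cf}.\ Remark \ref{r:BHR}).

The argument needs only partitions of unity and Cartan's formulas. It uses no
result of \cite{KV}, not even the fact that $\XX(\calG;B,\gamma)$ is a Lie
2-algebra, which we obtain along the way.

\subsection*{Organization of the paper}
\textbf{Section \ref{s:prelim}} contains the definitions and an elementary descent
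lemma. In \textbf{Section \ref{s:fields}}, we put coordinates on $E$ and deduce
that the diagonals of the butterfly are exact (Corollary \ref{c:exact}). In
\textbf{Section \ref{s:butterfly}}, we construct the action and prove Theorem
\ref{t:main}.

\section{Preliminaries and notation}\label{s:prelim}

All manifolds and maps are smooth. We write $\bx\sim_\phi\mathbf{y}$ when the
vector fields $\bx$ and $\mathbf{y}$ are $\phi$-related. In that case
$\iota_\bx\phi^*=\phi^*\iota_{\mathbf{y}}$ and $L_\bx\phi^*=\phi^*L_{\mathbf{y}}$.
We use freely that brackets of related vector fields are related, as well as
Cartan's formulas $L_\bx=d\iota_\bx+\iota_\bx d$ and
$\iota_{[\bx,\bx']}=L_\bx\iota_{\bx'}-\iota_{\bx'}L_\bx$.

\subsection{Bundle gerbes}\label{ss:gerbes}

Let $\pi:X\to M$ be a surjective submersion, and put $X^{[2]}=X\times_MX$. We
regard a \emph{bundle gerbe} $\calG$ as a Lie groupoid $P\toto X$ whose target and
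source maps form a principal $S^1$-bundle $(t,s):P\to X^{[2]}$, with
$(zp)(wq)=(zw)(pq)$ for $z,w\in S^1$ and $s(p)=t(q)$. The multiplication, unit and
inversion maps are $m$, $\epsilon$ and $i$, and we set
$\delta=s^*-t^*:\Omega^k(X)\to\Omega^k(P)$.

A \emph{connective structure with 3-curvature} $\chi\in\Omega^3(M)$ consists of a
2-form $B$ on $X$ and a connection 1-form $\gamma$ on $P\to X^{[2]}$ such that
\begin{equation}\label{eq:connective}
m^*\gamma=\pr_1^*\gamma+\pr_2^*\gamma,\qquad d\gamma=\delta B,\qquad dB=\pi^*\chi .
\end{equation}
Pulling back the first equation along $(\epsilon,\epsilon)$ gives
$\epsilon^*\gamma=0$, and pulling it back along $(\mathrm{id},i)$ then gives
$i^*\gamma=-\gamma$. These data are fixed from now on.

The next Lemma is essentially the beginning of Murray's exact sequence \cite{Mu}.
We include the usual proof.

\begin{lemma}\label{l:descent}
\leavevmode
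\begin{enumerate}
\item A form $\eta$ on $X$ satisfies $\delta\eta=0$ if and only if it is the
pullback of a (unique) form on $M$.
\item If $c\in C^\infty(P)$ satisfies $c(pq)=c(p)+c(q)$ for all composable $p,q$,
then $c=\delta g$ for some $g\in C^\infty(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose local sections $\tau_j$ of $\pi$ whose domains cover $M$, and a subordinate
partition of unity $\phi_j$.

For (1), note that $\delta\pi^*=0$. Conversely, if $\delta\eta=0$ then
$\pr_1^*\eta=\pr_2^*\eta$ on $X^{[2]}$. Pulling back along
$x\mapsto(\tau_j\pi(x),x)$ gives $\pi^*\tau_j^*\eta=\eta$ over the domain of
$\tau_j$. Since $\pi^*$ is injective, the forms $\tau_j^*\eta$ glue.

For (2), the isotropy groups of $P$ are compact, so $c$ vanishes on them. Hence $c$
descends to $X^{[2]}$, where $c(x,y)+c(y,z)=c(x,z)$. The function
$g(x)=\sum_j\phi_j(\pi(x))\,c(\tau_j\pi(x),x)$ then satisfies $g(y)-g(x)=c(x,y)$.
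\end{proof}

\subsection{Lie 2-algebras and butterflies}\label{ss:lie2}

By a Lie 2-algebra we mean a 2-term $L_\infty$-algebra $\dd:V_1\to V_0$ \cite{BC},
and we write $J$ for its Jacobiator. A \emph{strict} Lie 2-algebra (one with $J=0$)
amounts to a Lie algebra $V_0$, a representation $(v,a)\mapsto[v,a]$ on $V_1$, and
an equivariant map $\dd$ such that $[\dd a,b]=-[\dd b,a]$.

\begin{definition}[{\cite{BHR}, \cite[Theorem 4.7]{CFRZ}}]\label{d:poisson}
The \emph{Poisson-Lie 2-algebra} $\LL(M,\chi)$ is given by
\[
L_1=C^\infty(M),\qquad
L_0=\{(\xi,\beta)\in\mathfrak{X}(M)\times\Omega^1(M)\mid\iota_\xi\chi=-d\beta\},
\]
with $\dd f=(0,df)$, with zero bracket in mixed degrees, and with
\begin{gather*}
[(\xi,\beta),(\xi',\beta')]=([\xi,\xi'],\iota_{\xi'}\iota_\xi\chi),\\
J\big((\xi_1,\beta_1),(\xi_2,\beta_2),(\xi_3,\beta_3)\big)
=-\iota_{\xi_3}\iota_{\xi_2}\iota_{\xi_1}\chi .
\end{gather*}
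\end{definition}

A pair $(\bx,\bp)\in\mathfrak{X}(X)\times\mathfrak{X}(P)$ is \emph{multiplicative}
\cite{MX} if it is a groupoid morphism $P\to TP$, that is, if
\[
\bp\sim_t\bx,\qquad\bp\sim_s\bx,\qquad(\bp,\bp)\sim_m\bp .
\]
(Units are then preserved, being the only idempotents in a groupoid.) Since
$\pi t=\pi s$, the vector field $\bx$ projects to a vector field $\xi$ on $M$.

Let $A=\epsilon^*\ker ds$ be the Lie algebroid of $P$. To $a\in\Gamma(A)$ we attach
the vector field $\ba=dt(a)$ and the function $\mathsf{v}_a=\gamma(a)$ on $X$, as
well as the vector fields
\[
\overrightarrow{a}(p)=dm\big(a(t(p)),0_p\big),\qquad
\overleftarrow{a}(p)=dm\big(0_p,di(a(s(p)))\big)
\]
on $P$, obtained by right and left translation.

\begin{definition}[{\cite{KV}, building on \cite{BL,Co}}]\label{d:symmetries}
Let $V_1=\Gamma(A)$, and let $V_0$ be the space of triples $v=(\bx,\bp;\alpha)$
with $(\bx,\bp)$ multiplicative, $\alpha\in\Omega^1(X)$, and
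\begin{equation}\label{eq:preserve}
L_\bp\gamma=\delta\alpha,\qquad L_\bx B=d\alpha .
\end{equation}
Then $\XX(\calG;B,\gamma)$ consists of these two spaces, with $J=0$ and
\begin{align*}
\dd a&=(\ba,\overrightarrow{a}+\overleftarrow{a};\,\iota_\ba B-d\mathsf{v}_a),\\
[v,v']&=([\bx,\bx'],[\bp,\bp'];\,L_\bx\alpha'-L_{\bx'}\alpha),\\
[v,a]&=[\bp,\overrightarrow{a}]\circ\epsilon .
\end{align*}
\end{definition}

Brackets preserve multiplicativity, which is a relatedness condition. They also
preserve \eqref{eq:preserve}, because $L_\bp\delta=\delta L_\bx$ and
$L_\bx d=dL_\bx$. Thus $V_0$ is a Lie subalgebra of
$(\mathfrak{X}(X)\times\mathfrak{X}(P))\ltimes\Omega^1(X)$. That $\dd$ takes values
in $V_0$, and that the other axioms of a strict Lie 2-algebra hold, will be proved
below.

\begin{definition}[\cite{No}]\label{d:butterfly}
An \emph{invertible butterfly} from a Lie 2-algebra $L_1\to L_0$ to a Lie 2-algebra
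$V_1\to V_0$ is a commutative diagram of vector spaces
\begin{equation}\label{eq:butterfly}
\begin{gathered}
\xymatrix@R=1em{
L_1\ar[dd]_{\dd}\ar[dr]^-{\kappa} & & V_1\ar[dd]^{\dd}\ar[dl]_-{\lambda}\\
 & E\ar[dl]^-{\sigma}\ar[dr]_-{\rho} & \\
L_0 & & V_0}
\end{gathered}
\end{equation}
whose two diagonals are short exact, with a skew-symmetric bracket on $E$ subject
to the following conditions, for $e,e_j\in E$, $f\in L_1$ and $a\in V_1$.
\begin{enumerate}
\item[(B1)] The maps $\rho$ and $\sigma$ intertwine the brackets.
\item[(B2)] $[e,\kappa(f)]=\kappa[\sigma(e),f]$ and
$[e,\lambda(a)]=\lambda[\rho(e),a]$.
\item[(B3)] The sum $[e_1,[e_2,e_3]]+[e_2,[e_3,e_1]]+[e_3,[e_1,e_2]]$ equals
\[
\kappa J(\sigma e_1,\sigma e_2,\sigma e_3)+\lambda J(\rho e_1,\rho e_2,\rho e_3).
\]
\end{enumerate}
\end{definition}

Invertible butterflies represent quasi-isomorphisms of Lie 2-algebras \cite{No}.

\section{Vector fields on bundle gerbes}\label{s:fields}

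This section expresses multiplicative, right-invariant and left-invariant vector
fields through a single lifting operation (Lemma \ref{l:lift}). We use it to treat
the part of Definition \ref{d:butterfly} that does not involve brackets.

\subsection{Lifting pairs of vector fields}\label{ss:lift}

Since $\gamma$ is a connection on $P\to X^{[2]}$, for each $p\in P$ we have an
isomorphism
\begin{equation}\label{eq:split}
(dt,ds,\gamma):T_pP\longrightarrow
\big(T_{t(p)}X\times_{TM}T_{s(p)}X\big)\times\RR .
\end{equation}
Let $U$ be the space of pairs $u=(\bx,g)\in\mathfrak{X}(X)\times C^\infty(X)$ such
that $\bx$ projects to some $\xi\in\mathfrak{X}(M)$. We say that $u$ \emph{lies
over} $\xi$. If $u_1=(\bx_1,g_1)$ and $u_2=(\bx_2,g_2)$ lie over the same vector
field, then by \eqref{eq:split} there is a unique vector field $\br=\Lift(u_1,u_2)$
on $P$ with
\[
\br\sim_t\bx_1,\qquad\br\sim_s\bx_2,\qquad\iota_\br\gamma=s^*g_2-t^*g_1 .
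\]

\begin{lemma}\label{l:lift}
\leavevmode
\begin{enumerate}
\item The multiplicative vector fields are exactly the pairs $(\bx,\Lift(u,u))$
with $u=(\bx,g)\in U$.
\item The map $a\mapsto u_a=(\ba,-\mathsf{v}_a)$ is an isomorphism from $\Gamma(A)$
onto the space of elements of $U$ lying over $0$. Moreover,
$\overrightarrow{a}=\Lift(u_a,0)$ and $\overleftarrow{a}=\Lift(0,u_a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $m^*\gamma=\pr_1^*\gamma+\pr_2^*\gamma$ and $i^*\gamma=-\gamma$, in the
coordinates \eqref{eq:split} we have
\[
dm\big((w_1,w_2,r),(w_2,w_3,r')\big)=(w_1,w_3,r+r'),\qquad
di(w_1,w_2,r)=(w_2,w_1,-r).
\]
Thus a pair with $\bp\sim_t\bx$ and $\bp\sim_s\bx$ is multiplicative precisely when
the function $\iota_\bp\gamma$ is additive. Every $\delta g$ is additive, so (1)
follows from Lemma \ref{l:descent}\,(2).

In the same coordinates, $A$ consists of the triples $(w,0,r)$ with $d\pi(w)=0$,
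and $a=(\ba,0,\mathsf{v}_a)$. The formulas for $dm$ and $di$ give
$\overrightarrow{a}=(\ba\circ t,0,t^*\mathsf{v}_a)$ and
$\overleftarrow{a}=(0,\ba\circ s,-s^*\mathsf{v}_a)$, which proves (2).
\end{proof}

\begin{remark}\label{r:SW}
The normal form in (1) is \cite[Lemma 2.4]{SW}, and Sevestre and Wurzbacher also
identify $\Gamma(A)$ with pairs of a vertical vector field and a function.
Equivalent facts appear in \cite[Section 3.3]{KV}. We allow $\Lift$ two different
arguments so that one identity, \eqref{eq:lift-equiv} below, covers the brackets of
$\XX(\calG;B,\gamma)$ in both degrees. \eoe
\end{remark}

\subsection{The diagram underlying the butterfly}\label{ss:diagram}

As in \cite{KV}, let
\[
E=\{(v,g)\mid v=(\bx,\bp;\alpha)\in V_0,\ g\in C^\infty(X),\
\iota_\bp\gamma=\delta g\}.
\]
For $u=(\bx,g)\in U$, put $\theta(u)=\iota_\bx B+dg\in\Omega^1(X)$.

\begin{proposition}\label{p:coordinates}
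The elements of $E$ are exactly the
\[
\langle u,\beta\rangle:=\big((\bx,\Lift(u,u);\,\theta(u)-\pi^*\beta),\,g\big),
\]
where $(\xi,\beta)\in L_0$ and $u=(\bx,g)\in U$ lies over $\xi$. The pair
$(u,\beta)$ is determined by the element.
\end{proposition}

\begin{proof}
By Lemma \ref{l:lift}\,(1), an element of $E$ amounts to some $u=(\bx,g)\in U$
together with a 1-form $\alpha$ that satisfies \eqref{eq:preserve} for
$\bp=\Lift(u,u)$. By \eqref{eq:connective},
\[
L_\bp\gamma=\iota_\bp\delta B+d\delta g=\delta\theta(u),\qquad
L_\bx B=d\theta(u)+\pi^*\iota_\xi\chi .
\]
By Lemma \ref{l:descent}\,(1), the first equation of \eqref{eq:preserve} therefore
says that $\theta(u)-\alpha=\pi^*\beta$ for a unique $\beta$. The second then says
that $d\beta+\iota_\xi\chi=0$.
\end{proof}

For $e=(v,g)=\langle u,\beta\rangle$ with $u$ lying over $\xi$, the structure maps
of \cite{KV} are
\begin{equation}\label{eq:maps}
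\rho(e)=v,\quad\sigma(e)=(\xi,\beta),\quad\kappa(f)=(0,\pi^*f),\quad
\lambda(a)=(\dd a,-\mathsf{v}_a).
\end{equation}
By Lemma \ref{l:lift}\,(2), $\lambda(a)=\langle u_a,0\rangle$. In particular
$\lambda(a)\in E$ and $\dd a\in V_0$.

\begin{corollary}\label{c:exact}
With the maps \eqref{eq:maps}, the diagram \eqref{eq:butterfly} commutes and its
diagonals are short exact.
\end{corollary}

\begin{proof}
We have $\rho\lambda=\dd$ by definition, and $\sigma\kappa=\dd$ since
$\theta(0,\pi^*f)=\pi^*df$. The map $\rho$ is onto by Lemma \ref{l:lift}\,(1), and
$\kappa$ is an isomorphism onto $\ker\rho=\{(0,g)\mid\delta g=0\}$ by Lemma
\ref{l:descent}\,(1). The map $\sigma$ is onto by Proposition \ref{p:coordinates},
since vector fields lift along a submersion. Finally, $\lambda$ is an isomorphism
onto $\ker\sigma=\{\langle u,0\rangle\mid u\text{ lies over }0\}$ by Lemma
\ref{l:lift}\,(2).
\end{proof}

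\section{Equivariance and the prequantization butterfly}\label{s:butterfly}

In this section, we let the Lie algebra $V_0$ act on the diagram
\eqref{eq:butterfly} (Proposition \ref{p:equivariance}), and we derive (B1)--(B3)
from this action (Theorem \ref{t:main}). Throughout, $v=(\bx,\bp;\alpha)$ with
$\bx\sim_\pi\xi$, and $e=(v,g)=\langle u,\beta\rangle$ with $u=(\bx,g)$. Primes and
subscripts pass from an element to its components.

\subsection{The action of infinitesimal symmetries}\label{ss:action}

For $v\in V_0$ and $u'\in U$, define
\[
v\cdot u'=\big([\bx,\bx'],\;L_\bx g'-\iota_{\bx'}\alpha\big).
\]
This is an element of $U$ lying over $[\xi,\xi']$. Each of the two equations
\eqref{eq:preserve} yields one identity for this operation.

\begin{lemma}\label{l:action}
This formula defines a representation of $V_0$ on $U$. For $u_1,u_2\in U$ lying
over the same vector field, and for any $u'\in U$,
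\begin{align}
[\bp,\Lift(u_1,u_2)]&=\Lift(v\cdot u_1,v\cdot u_2),\label{eq:lift-equiv}\\
\theta(v\cdot u')&=L_\bx\theta(u')-L_{\bx'}\alpha.\label{eq:theta-equiv}
\end{align}
\end{lemma}

\begin{proof}
The element $v$ acts as $L_\bx-N_\alpha$, where
$N_\alpha(\mathbf{y},h)=(0,\iota_{\mathbf{y}}\alpha)$. This is a representation
because $[L_\bx,L_{\bx'}]=L_{[\bx,\bx']}$, $[L_\bx,N_{\alpha'}]=N_{L_\bx\alpha'}$
and $N_\alpha N_{\alpha'}=0$.

Let $\br=\Lift(u_1,u_2)$. Then $[\bp,\br]\sim_t[\bx,\bx_1]$ and
$[\bp,\br]\sim_s[\bx,\bx_2]$, while $L_\bp\gamma=\delta\alpha$ gives
\[
\iota_{[\bp,\br]}\gamma=L_\bp\iota_\br\gamma-\iota_\br\delta\alpha
=s^*(L_\bx g_2-\iota_{\bx_2}\alpha)-t^*(L_\bx g_1-\iota_{\bx_1}\alpha).
\]
This is \eqref{eq:lift-equiv}. Similarly, $L_\bx B=d\alpha$ gives
\[
\theta(v\cdot u')=(L_\bx\iota_{\bx'}B-\iota_{\bx'}d\alpha)
+(L_\bx dg'-d\iota_{\bx'}\alpha),
\]
which is \eqref{eq:theta-equiv}.
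\end{proof}

\begin{proposition}\label{p:equivariance}
The formula $v\cdot e'=([v,v'],\,L_\bx g'-\iota_{\bx'}\alpha)$ defines a
representation of $V_0$ on $E$ for which the four structure maps are equivariant:
\begin{align*}
\rho(v\cdot e')&=[v,\rho(e')], & v\cdot\kappa(f)&=\kappa(L_\xi f),\\
\sigma(v\cdot e')&=([\xi,\xi'],L_\xi\beta'), & v\cdot\lambda(a)&=\lambda[v,a].
\end{align*}
\end{proposition}

\begin{proof}
By \eqref{eq:lift-equiv}, $[\bp,\bp']=\Lift(v\cdot u',v\cdot u')$, so
$v\cdot e'\in E$. By \eqref{eq:theta-equiv},
\[
\theta(v\cdot u')-(L_\bx\alpha'-L_{\bx'}\alpha)=L_\bx(\theta(u')-\alpha')
=\pi^*L_\xi\beta'.
\]
Hence $v\cdot\langle u',\beta'\rangle=\langle v\cdot u',L_\xi\beta'\rangle$. This
shows that we have a representation, and it gives the formula for $\sigma$. The
formulas for $\rho$ and $\kappa$ hold by definition.

Since $v\cdot u_a$ lies over $0$, it equals $u_b$ for some $b\in\Gamma(A)$, and so
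$v\cdot\lambda(a)=\lambda(b)$. By \eqref{eq:lift-equiv},
$[\bp,\overrightarrow{a}]=\Lift(u_b,0)=\overrightarrow{b}$. Restricting to the
units gives $b=[v,a]$.
\end{proof}

\subsection{The butterfly}\label{ss:main}

We can now prove the Theorem of Krepski and Vaughan.

\begin{theorem}[{\cite[Theorem 5.1]{KV}}]\label{t:main}
Suppose that $\chi\in\Omega^3(M)$ is the 3-curvature of a connective structure
$(B,\gamma)$ on a bundle gerbe $\calG$ over $M$. Then $\XX(\calG;B,\gamma)$ is a
strict Lie 2-algebra, and the maps \eqref{eq:maps} together with the bracket
\begin{equation}\label{eq:bracket}
[e,e']=\big([v,v'],\;\iota_\bx\alpha'-\iota_{\bx'}\alpha+\iota_{\bx'}\iota_\bx B\big)
\end{equation}
make $E$ a natural invertible butterfly
$\mathsf{E}:\LL(M,\chi)\dashrightarrow\XX(\calG;B,\gamma)$.
\end{theorem}

\begin{proof}
Contracting $\pi^*\beta'=\iota_{\bx'}B+dg'-\alpha'$ with $\bx$ gives
\[
\iota_\bx\alpha'+\iota_{\bx'}\iota_\bx B=L_\bx g'-\pi^*\iota_\xi\beta'.
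\]
Therefore \eqref{eq:bracket} can be written as
\begin{equation}\label{eq:key}
[e,e']=\rho(e)\cdot e'-\kappa(\iota_\xi\beta').
\end{equation}
By \eqref{eq:key}, the bracket takes values in $E$. By \eqref{eq:bracket}, it is
skew-symmetric and depends only on $v$ and $v'$, so the image of $\kappa$ is
central. In view of Corollary \ref{c:exact}, we have to check (B1)--(B3).

For (B1), the claim about $\rho$ is part of \eqref{eq:bracket}. Applying $\sigma$
to \eqref{eq:key} gives
\[
\sigma[e,e']=([\xi,\xi'],\,L_\xi\beta'-d\iota_\xi\beta')
=([\xi,\xi'],\,\iota_\xi d\beta')=([\xi,\xi'],\,\iota_{\xi'}\iota_\xi\chi).
\]

For (B2), both $[e,\kappa(f)]$ and $[\sigma(e),f]$ vanish. Since $\sigma\lambda=0$,
\eqref{eq:key} gives $[e,\lambda(a)]=\rho(e)\cdot\lambda(a)=\lambda[\rho(e),a]$.

For (B3), observe that $v_1=\rho(e_1)$ acts as a derivation of the bracket. Indeed,
by Proposition \ref{p:equivariance} it is a derivation of each term of
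\eqref{eq:key}:
\begin{align*}
v_1\cdot(\rho(e)\cdot e')&=\rho(v_1\cdot e)\cdot e'+\rho(e)\cdot(v_1\cdot e'),\\
v_1\cdot\kappa(\iota_\xi\beta')&=\kappa(\iota_{[\xi_1,\xi]}\beta')
+\kappa(\iota_\xi L_{\xi_1}\beta').
\end{align*}
As $v_1\cdot e_j$ and $[e_1,e_j]$ differ by a central element, it follows that
\[
v_1\cdot[e_2,e_3]=[[e_1,e_2],e_3]+[e_2,[e_1,e_3]].
\]
The cyclic sum in (B3) is thus $[e_1,[e_2,e_3]]-v_1\cdot[e_2,e_3]$. By
\eqref{eq:key} and (B1), this equals
\[
-\kappa(\iota_{\xi_1}\iota_{\xi_3}\iota_{\xi_2}\chi)
=\kappa J(\sigma e_1,\sigma e_2,\sigma e_3),
\]
as required, since $J=0$ on $V_0$.

Next, $\lambda$ is injective, so Proposition \ref{p:equivariance} shows that
$(v,a)\mapsto[v,a]$ is a representation and that $\dd=\rho\lambda$ is equivariant.
By (B2), $\lambda[\dd a,b]=[\lambda(a),\lambda(b)]$, which is skew-symmetric in $a$
and $b$. Hence $\XX(\calG;B,\gamma)$ is a strict Lie 2-algebra.

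Finally, the butterfly is natural: $E$, the maps \eqref{eq:maps} and the bracket
\eqref{eq:bracket} are defined from $(\calG,B,\gamma)$ with no auxiliary choices.
In particular, diffeomorphisms of $P$, $X$ and $M$ that carry one set of data to
another also carry one butterfly to the other.
\end{proof}

\begin{remark}\label{r:BHR}
Baez, Hoffnung and Rogers \cite[Section 3]{BHR} consider two brackets of
Hamiltonian forms, the \emph{hemi-bracket} $L_\xi\beta'$ and the
\emph{semi-bracket} $\iota_{\xi'}\iota_\xi\chi$. They show that the two differ by
$d\iota_\xi\beta'$, and that the first satisfies the Jacobi identity because it is
an action. Their relation is the image of \eqref{eq:key} under $\sigma$, and it is
the model for our argument. The product $\rho(e)\cdot e'$ is an instance of the
standard construction of a Leibniz algebra from an equivariant map into a Lie
algebra \cite{LP}. What is added here is the action on $E$, and the observation
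\eqref{eq:key} that it governs the bracket of the butterfly. \eoe
\end{remark}

\begin{remark}\label{r:compare}
In \cite{KV}, the Lie 2-algebra axioms for $\XX(\calG;B,\gamma)$ are verified
first. Conditions (B1) and (B3) are then reduced to two further identities between
forms on $X$. The first of these is left to the reader, and the second, a cyclic
identity in three vector fields, occupies an appendix. Above, (B1), (B3) and the
axioms involving $V_1$ all come from Lemma \ref{l:action}, and no double bracket in
$E$ is expanded. Exactness in \cite{KV} rests on a preliminary study of
multiplicative vector fields and on the vanishing theorem for proper groupoids
\cite{Cr}. Lemmas \ref{l:descent} and \ref{l:lift} take the place of these.

The proofs in \cite{FRS} and \cite{SW} instead write down the components of an
$L_\infty$-morphism and verify the morphism equations. The former treats
\v{C}ech-Deligne cocycles (in every degree), and the latter treats lifting gerbes
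of projective unitary bundles, using a choice of principal connection. Djounvouna
and Krepski \cite{DK} construct a similar butterfly for the Courant Lie 2-algebra.
They refer to \cite{KV} for exactness and to direct computation for the bracket
axioms. \eoe
\end{remark}

\begin{thebibliography}{99}

\bibitem{BC} J.~C. Baez and A.~S. Crans, \emph{Higher-dimensional algebra VI: Lie
2-algebras}, Theory Appl. Categ. \textbf{12} (2004), 492--538.

\bibitem{BHR} J.~C. Baez, A.~E. Hoffnung and C.~L. Rogers, \emph{Categorified
symplectic geometry and the classical string}, Comm. Math. Phys. \textbf{293}
(2010), 701--725; arXiv:0808.0246.

\bibitem{BL} D. Berwick-Evans and E. Lerman, \emph{Lie 2-algebras of vector
fields}, Pacific J. Math. \textbf{309} (2020), 1--34.

\bibitem{CFRZ} M. Callies, Y. Fr\'egier, C.~L. Rogers and M. Zambon, \emph{Homotopy
moment maps}, Adv. Math. \textbf{303} (2016), 954--1043; arXiv:1304.2051.

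\bibitem{Co} B.~L. Collier, \emph{Infinitesimal symmetries of Dixmier-Douady
gerbes}, arXiv:1108.1525.

\bibitem{Cr} M. Crainic, \emph{Differentiable and algebroid cohomology, van Est
isomorphisms, and characteristic classes}, Comment. Math. Helv. \textbf{78} (2003),
681--721.

\bibitem{DK} D. Djounvouna and D. Krepski, \emph{Infinitesimal symmetries of bundle
gerbes and Courant algebroids}, arXiv:2304.05347.

\bibitem{FRS} D. Fiorenza, C.~L. Rogers and U. Schreiber, \emph{$L_\infty$-algebras
of local observables from higher prequantum bundles}, Homology Homotopy Appl.
\textbf{16} (2014), 107--142; arXiv:1304.6292.

\bibitem{Ko} B. Kostant, \emph{Quantization and unitary representations}, Lectures
in Modern Analysis and Applications III, Lecture Notes in Math. \textbf{170},
Springer, 1970, 87--208.

\bibitem{KV} D. Krepski and J. Vaughan, \emph{Multiplicative vector fields on
bundle gerbes}, Differential Geom. Appl. \textbf{84} (2022); arXiv:2003.12874.

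\bibitem{LP} J.-L. Loday and T. Pirashvili, \emph{The tensor category of linear
maps and Leibniz algebras}, Georgian Math. J. \textbf{5} (1998), 263--276.

\bibitem{MX} K.~C.~H. Mackenzie and P. Xu, \emph{Classical lifting processes and
multiplicative vector fields}, Quart. J. Math. Oxford (2) \textbf{49} (1998),
59--85.

\bibitem{Mu} M.~K. Murray, \emph{Bundle gerbes}, J. London Math. Soc. (2)
\textbf{54} (1996), 403--416.

\bibitem{No} B. Noohi, \emph{Integrating morphisms of Lie 2-algebras}, Compos.
Math. \textbf{149} (2013), 264--294.

\bibitem{SW} G. Sevestre and T. Wurzbacher, \emph{On the prequantisation map for
2-plectic manifolds}, arXiv:2008.05184.

\end{thebibliography}

\end{document}
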